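\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\one}{\mathbf 1}

\title{Mean field games of optimal stopping with an obstacle\\ that depends on the surviving population}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cosso, D'Andolfi and Dumitrescu described the randomized equilibria of optimal stopping mean field games by a reflected forward-backward McKean--Vlasov system. They solved it when the obstacle depends on the stopping times of the population through a $\mathcal C^1$ kernel. We let the obstacle depend on the population present at the moment of stopping, so that it jumps whenever a positive mass of players stops at once. We prove existence, for every tie-breaking rule, when the stopping reward is strictly quasi-convex in the surviving mass, and in particular when it is strictly monotone. For the usual tie-breaking rules, we also prove existence without any shape condition when all players rank the states of the population in the same way. For an arbitrary continuous reward, a solution exists once countably many instants are split into ordered slots. This splitting cannot be avoided, since some games have no approximate equilibrium in ordinary time. Finally, we give necessary and sufficient conditions for solvability, on the kernel and on the class of admissible rewards.
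\end{abstract}

\noindent{\bf Keywords:} mean field games of optimal stopping; reflected backward stochastic differential equations; rank-dependent rewards; randomized stopping; time change.

\vspace{2mm}
\noindent{\bf Mathematics Subject Classification (2020):} 91A16, 91A55, 60G40, 60H10.

\section{Introduction}

This paper extends the existence theorem of \cite{CDD} for optimal stopping mean field games (OS-MFG) to stopping rewards that depend on the players who are still in the game.

Consider $N$ players with states $X^1,\dots,X^N$, who leave at times $\tau^1,\dots,\tau^N$. In a bank run, a preemption game or a war of attrition, the reward for leaving at time $t$ depends on how many players remain, or more generally on a weighted sum
\[
\frac1N\sum_{j=1}^N\bar h(t,X^j_t)\one_{t<\tau^j}.
\]
In the mean field limit a randomized strategy is a survival process $L$, which decreases from $L_{0^-}=1$ to $L_T=0$, and the sum becomes $w_t=\E[\bar h(t,X_t)L_t]$. Cosso, D'Andolfi and Dumitrescu \cite{CDD} showed that equilibria correspond to solutions $(X,Y,Z,A,L)$ of the reflected forward-backward McKean--Vlasov system (MKV-RFBSDE)
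\begin{equation}\label{sys}
\begin{cases}
X_t=X_0+\int_0^tb\big(s,X_s,\E[\bar b(s,X_s)L_s]\big)ds+\int_0^t\sigma\big(s,X_s,\E[\bar\sigma(s,X_s)L_s]\big)dW_s,\\[2mm]
Y_t=\xi_T+\int_t^Tf\big(s,X_s,\E[\bar f(s,X_s)L_s]\big)ds+A_T-A_t-\int_t^TZ_s\,dW_s,\qquad Y_t\ge\xi_t,\\[2mm]
\int_0^T(Y_t-\xi_t)\,dA_t=0,\\[2mm]
\int_{0^-}^T(Y_t-\xi_t)\,dL_t=0,\qquad\int_{0^-}^TA_t\,dL_t=0.
\end{cases}
\end{equation}
Their main result \cite[Theorem 2.14]{CDD} gives a solution when $\bar b,\bar\sigma,\bar f$ are of class $\mathcal C^{1,2}$ and
\[
\xi_t=h(t,X_t,v_t),\qquad v_t=\E\Big[\int_{0^-}^T\phi(t-s)\,d(-L_s)\Big],\qquad\phi\in\mathcal C^1([-T,T]).
\]
Thus $b$, $\sigma$ and $f$ depend on the present population, while the obstacle depends only on a smoothed version of it. The proportion of players who have left corresponds to $\phi=\one_{[0,\infty)}$ and is excluded. We study the obstacle
\begin{equation}\label{obst}
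\xi_t=h(t,X_t,v_t,w_t),\qquad w_t=\E[\bar h(t,X_t)L_t],
\end{equation}
together with other conventions at the jumps of $w$. These jumps occur at the atoms of the law of the stopping time, which are called \emph{rushes}. The uniform convergence of obstacles on which the proof in \cite{CDD} rests is then lost, and existence may indeed fail.

\paragraph{Literature review.}
Rewards depending on the proportion of stopped players appear in the bank run model of Carmona, Delarue and Lacker \cite{CDL}. Their existence theorems require either increasing differences, or joint continuity of the reward in time and in the law of the stopping time. The second property fails for \eqref{obst}. The compactness-based existence results of \cite{Ber,BDT,DLT,PT,FP,DDFX} also use a continuous dependence of the stopping reward on the population, and so does the recent paper \cite{DDFX2}. In the model of Nutz \cite{Nutz} the proportion of stopped players enters through a running term. In the contest of Nutz and Zhang \cite{NZ} players are ranked by their stopping position.

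Rewards depending on the rank of the stopping time have been studied in deterministic timing games by Park and Smith \cite{PS} and by Anderson, Smith and Park \cite{ASP}. From \cite{ASP} we take the term rush and the rule that a player in a rush gets the average reward of the ranks involved. The link between rushes and hump-shaped rewards is also theirs. Our players have diffusion states, and these states may change their preferences over ranks.

Our method draws on two further ideas. Resolving ties as part of the solution goes back to Simon and Zame \cite{SZ}; see also \cite{FT} for preemption games. Stretching time to open up jumps is a classical device \cite{Kurtz}, used for mean field games with singular controls by Denkert and Horst \cite{DH}.

\paragraph{Our contributions.}
\begin{enumerate}[(i)]
\item We solve the system with the obstacle \eqref{obst} under any one of four structural conditions (Theorem \ref{T:main}). The first is that $\bar h$ is positive and $h$ is strictly quasi-convex in $w$. It allows any tie-breaking rule and gives an equilibrium with no rush in $(0,T)$. The second is that $h$ is a strictly increasing function of a common index $\psi(t,v,w)$, where $\psi$ and $\bar h$ are arbitrary. The second condition contains \cite[Theorem 2.14]{CDD}, with continuity in place of all the differentiability assumptions.

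\item With no structural condition, we solve the system on a refined time scale, in which each rush may be divided into ordered slots (Theorem \ref{T:clock}). On this scale the obstacle is continuous and the Skorokhod conditions keep the form \eqref{sys}. The results in (i) follow by merging the slots.

\item We show that these results are sharp in three ways. Existence for every continuous $h$ in ordinary time is false, even for approximate equilibria and non-degenerate diffusions (Theorem \ref{T:noeps}). For the obstacle \eqref{obst} with $\bar h=1$, a rescaling-invariant class of preferences over $w$ that contains $\pm w$ guarantees existence if and only if its members are strictly quasi-convex (Theorem \ref{T:class}). The system of \cite{CDD} is solvable for all data if and only if $\phi$ is continuous. Among kernels with one jump, it is solvable for all strictly monotone $h$ if and only if the jump is at the origin and $\phi(0)$ lies between the one-sided limits (Theorem \ref{T:kernel}).
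\end{enumerate}
We do not classify kernels with several jumps for strictly monotone $h$, and we do not treat common noise.

\paragraph{Organization of the paper.}
Section \ref{S:setting} defines solutions for a discontinuous obstacle. Section \ref{S:clock} constructs a solution on a refined time scale. Section \ref{S:main} returns to ordinary time and contains the main existence theorem. Section \ref{S:sharp} proves the sharpness results.

\section{The MKV-RFBSDE system with a discontinuous obstacle}\label{S:setting}

\paragraph{Probabilistic setting, notation and assumptions.}
Fix $T>0$. Let $W$ be a multidimensional Brownian motion and $X_0$ an independent $\R^d$-valued random variable with $\E|X_0|^q<\infty$ for some $q\ge2$. Let $\mathbb F=(\F_t)_{t\in[0,T]}$ be the augmented filtration that they generate. It satisfies the usual conditions, and $L^2(\F_T)$ is separable. Its martingales are continuous, and the square-integrable ones have the form $M_0+\int Z\,dW$ with $Z\in\mathbb H^2$.

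As in \cite{CDD}, $\mathbb H^2$ consists of the square-integrable progressive processes and $\mathbb S^2$ of the continuous adapted processes with square-integrable supremum. The set $\mathbb A^2$ consists of the non-decreasing elements of $\mathbb S^2$ that start at $0$. The set $\V$ of strategies consists of the adapted, non-increasing, c\`adl\`ag, $[0,1]$-valued processes $L$ with $L_T=0$, and we put $L_{0^-}=1$. We identify $L$ with the random probability measure $\lambda=-dL$ on $[0,T]$. The law of the stopping time is $\nu=\E[\lambda]$. For $w,w'\in\R^k$ we write $w\ll w'$ if the strict inequality holds in every coordinate.

\begin{assumption}\label{A1}
The functions $b,\sigma$ of $(t,x,m)\in[0,T]\times\R^d\times\R^k$ and the $\R^k$-valued functions $\bar b,\bar\sigma$ of $(t,x)$ are Borel. They are Lipschitz in the variables other than $t$, uniformly in $t$, and bounded in $t$ when these variables vanish.
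\end{assumption}

\begin{assumption}\label{A2}
The functions $f(t,x,m)\in\R$ and $\bar f(t,x)\in\R^k$ are Borel, and continuous in the variables other than $t$. The functions $h\colon[0,T]\times\R^d\times\R\times\R^k\to\R$, $\bar h\colon[0,T]\times\R^d\to\R^k$ and $\phi\colon[-T,T]\to\R$ are continuous. There is $r\in[1,q/2]$ such that, for every $N$ and some constant $K_N$,
\[
|f(t,x,m)|+|\bar f(t,x)|+|h(t,x,v,w)|+|\bar h(t,x)|\le K_N(1+|x|^r)\qquad\text{whenever }|m|,|v|,|w|\le N.
\]
\end{assumption}

Both assumptions are in force throughout. For $L\in\V$ the forward equation in \eqref{sys} has a unique solution $X$. If $X'$ corresponds to $L'$, then
\begin{gather}
\E\sup_t|X_t|^q\le C,\label{mom}\\
\E\sup_t|X_t-X'_t|^2\le C\int_0^T\Big(\big|\E[\bar b(t,X_t)(L_t-L'_t)]\big|^2+\big|\E[\bar\sigma(t,X_t)(L_t-L'_t)]\big|^2\Big)dt,\label{stab}
\end{gather}
with $C$ independent of $L$ and $L'$. This is \cite[Proposition 2.1]{CDD}, whose standard proof needs only $q\ge2$. We associate with $L$ the quantities
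\begin{gather*}
f_t=f\big(t,X_t,\E[\bar f(t,X_t)L_t]\big),\qquad v_t=\int\phi(t-s)\,\nu(ds),\\
w_t=\E[\bar h(t,X_t)L_t],\qquad w_{t^-}=\E[\bar h(t,X_t)L_{t^-}].
\end{gather*}
The function $w$ is c\`adl\`ag, and $w_{t^-}=w_t$ unless $t$ is an atom of $\nu$. By \eqref{mom}, all the mean field terms are bounded uniformly in $L$. Hence all the rewards below are dominated by $C(1+\sup_t|X_t|^r)$, which is bounded in $L^2$ uniformly in $L$.

\paragraph{Tie-breaking rules and equilibria.}
A \emph{tie-breaking rule} is a probability measure $\vartheta$ on $[0,1]$. It is the law of the fraction of a rush that is served before a given participant. We set
\[
H^\vartheta(t,x,v,w',w'')=\int_{[0,1]}h\big(t,x,v,(1-\theta)w'+\theta w''\big)\,\vartheta(d\theta),\qquad
\xi_t=H^\vartheta(t,X_t,v_t,w_{t^-},w_t).
\]
The rule $\delta_1$ gives \eqref{obst}, and $\delta_0$ gives the same formula with $w_{t^-}$. Lebesgue measure, denoted by $\mathrm{Leb}$, is the fair lottery. The reward of a player who uses $L'$ against the population strategy $L$ is
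\[
J(L,L')=\E\int R_t\,\lambda'(dt),\qquad R_t=\int_0^tf_s\,ds+\xi_t,
\]
where $R$ is computed from $L$. We call $L$ an \emph{equilibrium} if $J(L,L')\le J(L,L)$ for all $L'\in\V$.

Since $\xi$ may jump, we express the minimality of the reflection as usual for irregular obstacles.

\begin{definition}[\textit{Solution}]\label{D:sol}
A solution of the MKV-RFBSDE system is a quintuple $(X,Y,Z,A,L)$ with the following properties. We have $L\in\V$ and $Z\in\mathbb H^2$. The process $A$ is predictable and non-decreasing, with $A_0=0$ and $\E A_T^2<\infty$. The first, second and fourth lines of \eqref{sys} hold. Finally, $Y$ is the smallest process for which the second line holds with some such pair $(Z,A)$.
\end{definition}

We use the following classical facts; see \cite{EK}, \cite[Appendix I]{DM} and \cite{GIOQ}. Let $\mathbb G$ be a filtration on an interval $[0,S]$ that satisfies the usual conditions and whose martingales are continuous. Let $R$ be optional with $\E\sup_sR_s^2<\infty$. Then there is a smallest optional strong supermartingale $U\ge R$. It satisfies $U_S=R_S$ and $\E U_0=\sup_\rho\E R_\rho$, where the supremum runs over stopping times. Moreover $U=M-A$, where $M$ is a square-integrable martingale and $A$ is predictable and non-decreasing with $A_0=0$. If $R$ is continuous, then so is $A$, and $\int(U-R)\,dA=0$.

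The next lemma is the optimality criterion of \cite[Theorem 3.3]{CDD} in this setting.

\begin{lemma}[\textit{Optimality and the Skorokhod conditions}]\label{L:opt}
Let $\lambda$ be a random probability measure on $[0,S]$ such that $s\mapsto\lambda([0,s])$ is $\mathbb G$-adapted. Then $\E\int M\,d\lambda=\E U_0$ and $\E\int R\,d\lambda\le\E U_0$. Equality holds in the latter if and only if $\int(U-R)\,d\lambda=\int A\,d\lambda=0$ a.s.
\end{lemma}
\begin{proof}
For $u\in(0,1)$ let $\rho_u=\inf\{s:\lambda([0,s])\ge u\}$, which is a stopping time. Then $\E\int M\,d\lambda=\int_0^1\E M_{\rho_u}du=\E M_0=\E U_0$. The rest follows from $R=M-A-(U-R)$, in which $A$ and $U-R$ are non-negative.
\end{proof}

\begin{corollary}[\textit{Solutions and equilibria}]\label{C:equiv}
A strategy $L$ is the last component of a solution if and only if it is an equilibrium. If moreover $\xi$ is continuous, then $(Y,Z,A)\in\mathbb S^2\times\mathbb H^2\times\mathbb A^2$ and all of \eqref{sys} holds.
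\end{corollary}
\begin{proof}
Whenever the second line of \eqref{sys} holds, $Y+\int_0^\cdot f_s\,ds$ is a strong supermartingale above $R$. The smallest such $Y$ is therefore $U-\int_0^\cdot f_s\,ds$, with $Z$ representing $M$. Now apply Lemma \ref{L:opt}.
\end{proof}

\section{Existence on a refined time scale}\label{S:clock}

Equilibria of the game on a time grid always exist. As the mesh tends to zero, however, rushes at neighbouring grid points may collapse into one instant, and their order is lost. We keep this order by using a clock that also advances when players stop.

\paragraph{Clocks.}
Let $S=T+1$. A \emph{clock} is a pair $(\T,\gamma)$, where $\gamma\colon[0,S]\to[0,T]$ is continuous and non-decreasing, and $\T\subset[0,S]$ is compact with $\gamma(\T)=[0,T]$. The points of $\T$ are \emph{slots}, and $\T_t=\T\cap\gamma^{-1}(t)$ is the set of slots at time $t$. A \emph{gap} is a connected component of $[0,S]\setminus\T$. Since $\gamma(\T)=[0,T]$, the function $\gamma$ is constant on the closure of each gap.

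The filtration $\mathcal G_s=\F_{\gamma(s)}$ satisfies the usual conditions. Its martingales have the form $M_{\gamma(s)}$ with $M$ an $\mathbb F$-martingale, so they are continuous.

A \emph{strategy on the clock} is a random probability measure $\hat\lambda$ carried by $\T$ such that $\hat L_s=\hat\lambda((s,S])$ is $\mathbb G$-adapted. We put $\hat L_{s^-}=\hat\lambda([s,S])$ and $\hat\nu=\E[\hat\lambda]$. The image $\lambda$ of $\hat\lambda$ under $\gamma$ belongs to $\V$, and it determines $X$, $f$, $v$, $w$ and $\nu$ as before.

Fix two tie-breaking rules $\vartheta$ and $\vartheta'$. Let $\vartheta_s=\vartheta$ if $s\in\{\min\T,\max\T\}$, and $\vartheta_s=\vartheta'$ otherwise. The natural choice is $\vartheta'=\vartheta$; another choice will be useful in Section \ref{S:main}. For $s\in\T$ and $t=\gamma(s)$, set
\[
\hat w_s=\E[\bar h(t,X_t)\hat L_s],\qquad\hat w_{s^-}=\E[\bar h(t,X_t)\hat L_{s^-}],\qquad
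\hat\xi_s=H^{\vartheta_s}(t,X_t,v_t,\hat w_{s^-},\hat w_s).
\]
We extend $\hat\xi$ affinely across the gaps, and as a constant before $\min\T$ and after $\max\T$. Then
\[
\hat R_s=\int_0^{\gamma(s)}f_t\,dt+\hat\xi_s,\qquad s\in[0,S],
\]
is $\mathbb G$-adapted, because $\mathbb G$ is constant on the closure of each gap.

\paragraph{Technical results.}
Let $E$ be a compact interval. We say that $\F_T$-measurable random probability measures $\lambda^n$ on $E$ converge \emph{stably} to $\lambda$ if
\[
\E\Big[\eta\int\varphi\,d\lambda^n\Big]\to\E\Big[\eta\int\varphi\,d\lambda\Big]\qquad\text{for all }\eta\in L^1(\F_T),\ \varphi\in\mathcal C(E).
\]
Since $L^1(\F_T)$ is separable, every sequence has a stably convergent subsequence \cite{BC}. The products $\eta\varphi$ span a dense subspace of $L^1(\Omega;\mathcal C(E))$. Hence stable convergence gives $\E\int\Phi\,d\lambda^n\to\E\int\Phi\,d\lambda$ for every $\Phi$ in that space.

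\begin{lemma}[\textit{Stability of the state and of the continuous terms}]\label{L:stab}
If $L^n\to L$ stably in $\V$, then $\sup_t|v^n_t-v_t|\to0$ and
\[
\E\Big[\sup_t|X^n_t-X_t|^2+\int_0^T|f^n_t-f_t|\,dt+\sup_t\big|\bar h(t,X^n_t)-\bar h(t,X_t)\big|\Big]\to0.
\]
\end{lemma}
\begin{proof}
Let $\nu(\{t\})=0$ and let $\eta\ge0$ be integrable. The finite measures $\E[\eta\lambda^n]$ converge weakly to $\E[\eta\lambda]$, which does not charge $t$. So, for all but countably many $t$,
\begin{equation}\label{port}
\E[\eta L^n_t]\to\E[\eta L_t]\qquad\text{for every }\eta\in L^1(\F_T).
\end{equation}
Take for $\eta$ the coordinates of $\bar b(t,X_t)$ and $\bar\sigma(t,X_t)$. Then \eqref{stab} and dominated convergence give $X^n\to X$ in $\mathbb S^2$.

The variables $\sup_t|X^n_t|^r$ are uniformly integrable by \eqref{mom}. This gives the claim for $\bar h$, and also $\bar f(t,X^n_t)\to\bar f(t,X_t)$ in $L^1$ for each $t$. With \eqref{port} we obtain $\E[\bar f(t,X^n_t)L^n_t]\to\E[\bar f(t,X_t)L_t]$ for a.e.\ $t$, and Vitali's theorem gives the claim for $f$. Finally, the functions $v^n$ are equicontinuous and converge pointwise to $v$.
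\end{proof}

Let $t^n_j=jT/n$ for $0\le j\le n$, and let $\V_n$ be the set of strategies $\lambda=\sum_jp_j\delta_{t^n_j}$ in $\V$. For $p\in\V_n$, let $R^p_j$ be the reward $R_{t^n_j}$ computed with the rule $\vartheta$ if $j\in\{0,n\}$, and with the rule $\vartheta'$ otherwise.

\begin{lemma}[\textit{Equilibria on a grid}]\label{L:grid}
There is $p^n\in\V_n$ such that $\sum_j\E[R^{p^n}_jp_j]\le\sum_j\E[R^{p^n}_jp^n_j]$ for all $p\in\V_n$.
\end{lemma}
\begin{proof}
The set $\V_n$ is a convex subset of $L^2(\F_T)^{n+1}$, compact and metrizable in the weak topology. On $\V_n$, weak convergence implies stable convergence. By Lemma \ref{L:stab}, the quantity $w_{t^n_j}=\E[\bar h(t^n_j,X_{t^n_j})\sum_{i>j}p_i]$ is continuous in $p$, and so is $w_{t^{n-}_j}$. Hence $p\mapsto R^p_j$ is continuous with values in $L^1$.

The map $(p,p')\mapsto\sum_j\E[R^p_jp'_j]$ is therefore jointly continuous, and it is affine in $p'$. The best response correspondence thus has non-empty convex values and a closed graph. It has a fixed point by the Kakutani--Fan--Glicksberg theorem \cite[Corollary 17.55]{AB}.
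\end{proof}

Write $R^n_j=R^{p^n}_j$ and $a^n_j=\E p^n_j$. Give the $j$-th grid point the label
\[
s^n_j=t^n_j+\sum_{i<j}a^n_i+\tfrac12a^n_j\in[0,S].
\]
For $i<j$ we then have
\begin{equation}\label{spread}
s^n_j-s^n_i\ \ge\ t^n_j-t^n_i+\tfrac12\sum_{l=i}^ja^n_l.
\end{equation}
Let $\T^n=\{s^n_0,\dots,s^n_n\}$ and $\hat\lambda^n=\sum_jp^n_j\delta_{s^n_j}$. Let $\gamma^n$ be the piecewise affine function with $\gamma^n(s^n_j)=t^n_j$, extended by constants. It is non-decreasing and $1$-Lipschitz. We pass to a subsequence along which
\[
\gamma^n\to\gamma\text{ uniformly},\qquad\T^n\to\T\text{ in the Hausdorff distance},\qquad\hat\lambda^n\to\hat\lambda\text{ stably}.
\]

\begin{lemma}[\textit{The limiting clock}]\label{L:clock}
\quad
\begin{enumerate}[\upshape(a)]
\item $(\T,\gamma)$ is a clock and $\hat\lambda$ is a strategy on it. The grid equilibria converge stably to the image $\lambda$ of $\hat\lambda$ under $\gamma$.
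\item If $s^n_{j_n}\to s$ along some subsequence, then along it, for every $\eta\in L^1(\F_T)$,
\[
\E\Big[\eta\sum_{i>j_n}p^n_i\Big]\to\E[\eta\hat L_s],\qquad\E\Big[\eta\sum_{i\ge j_n}p^n_i\Big]\to\E[\eta\hat L_{s^-}].
\]
\item Every $s\in\T$ satisfies
\begin{equation}\label{canon}
s=\gamma(s)+\hat\nu([0,s))+\tfrac12\hat\nu(\{s\}).
\end{equation}
The atoms of $\hat\nu$ are isolated points of $\T$. The functions $s\mapsto\hat w_s$ and $s\mapsto\hat w_{s^-}$ are continuous on $\T$. If $\nu(\{t\})=0$, then $\T_t$ is a single point.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The set $\gamma^n(\T^n)$ is the grid of mesh $T/n$, so $\gamma(\T)=[0,T]$. Testing against $\mathrm{dist}(\cdot,\T)$ shows that $\hat\lambda$ is carried by $\T$. The $n$-th grid equilibrium is the image of $\hat\lambda^n$ under $\gamma^n$, and $\varphi\circ\gamma^n\to\varphi\circ\gamma$ uniformly for continuous $\varphi$. This gives the stable convergence.

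To see that $\hat L$ is adapted, fix $s<s+\varepsilon\le S$. Take a continuous $\varphi$ with $\one_{[0,s]}\le\varphi\le\one_{[0,s+\varepsilon]}$. The variable $\int\varphi\,d\hat\lambda^n$ is $\F_{\gamma^n(s+\varepsilon)}$-measurable, and $\gamma^n(s+\varepsilon)\le\gamma(s)+2\varepsilon$ for large $n$. Its weak $L^2$ limit $\int\varphi\,d\hat\lambda$ is therefore $\F_{(\gamma(s)+2\varepsilon)\wedge T}$-measurable. Let $\varepsilon\downarrow0$ and use the right-continuity of $\mathbb F$.

(b) By density we may assume that $\eta$ is bounded. By \eqref{spread}, the measure $\E[\hat\lambda^n]$ gives mass at most $2\varepsilon$ to each of the intervals $(s^n_j,s^n_j+\varepsilon]$ and $[s^n_j-\varepsilon,s^n_j)$. With $\varphi_\varepsilon(u)=\min(u^+/\varepsilon,1)$, it follows that
\[
\Big|\E\Big[\eta\sum_{i>j_n}p^n_i\Big]-\E\Big[\eta\int\varphi_\varepsilon(u-s^n_{j_n})\,\hat\lambda^n(du)\Big]\Big|\le2\varepsilon\|\eta\|_\infty.
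\]
As $n\to\infty$, the second expectation tends to $\E[\eta\int\varphi_\varepsilon(u-s)\,\hat\lambda(du)]$. This in turn tends to $\E[\eta\hat L_s]$ as $\varepsilon\downarrow0$. The second limit is proved in the same way, by approximating $\sum_{i<j_n}p^n_i$ with the test function $\varphi_\varepsilon(s^n_{j_n}-u)$.

(c) Choose $j_n$ with $s^n_{j_n}\to s$. Then $t^n_{j_n}\to\gamma(s)$, and (b) with $\eta=1$ turns the definition of $s^n_{j_n}$ into \eqref{canon}. Subtracting two instances of \eqref{canon} gives
\[
\hat\nu([s,s'])\le2(s'-s)\qquad\text{for }s<s'\text{ in }\T.
\]
So atoms are isolated, and $s\mapsto\hat L_s$ and $s\mapsto\hat L_{s^-}$ are Lipschitz from $\T$ to $L^1$. Dominated convergence then gives the continuity of $\hat w_s$ and $\hat w_{s^-}$. If $\nu(\{t\})=0$, the right-hand side of \eqref{canon} is constant on $\T_t$.
\end{proof}

\begin{lemma}[\textit{Uniform convergence of the rewards}]\label{L:rew}
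The process $\hat R$ has continuous paths. Along a further subsequence, $\E\max_j|R^n_j-\hat R_{s^n_j}|\to0$.
\end{lemma}
\begin{proof}
The atoms of $\hat\nu$ are isolated in $\T$. At any other $s\in\T$, both $\hat w_{s'}$ and $\hat w_{s'^-}$ tend to $\hat w_s$ as $s'\to s$ in $\T$, so the tie-breaking rule has no effect in the limit. Hence $\hat\xi$ is continuous on $\T$, and its extension is continuous on $[0,S]$.

By Lemma \ref{L:stab} we may assume that $\sup_t|X^n_t-X_t|\to0$ and $\int_0^T|f^n_t-f_t|\,dt\to0$ a.s. Fix such an $\omega$, and suppose that $s^n_{j_n}\to s$ along some subsequence. Then $s\in\T$ and $t^n_{j_n}\to\gamma(s)$. By Lemmas \ref{L:stab} and \ref{L:clock}(b), the values of $w^n$ just before and at $t^n_{j_n}$ converge to $\hat w_{s^-}$ and $\hat w_s$.

If $\hat\nu(\{s\})=0$, these two limits agree, and $R^n_{j_n}\to\hat R_s$ whichever rule is used at $t^n_{j_n}$. If $\hat\nu(\{s\})>0$, then $a^n_{j_n}\to\hat\nu(\{s\})$. By \eqref{spread}, the point $s^n_{j_n}$ then stays at a distance bounded below from the rest of $\T^n$. Since $s^n_0\to\min\T$ and $s^n_n\to\max\T$, for large $n$ we have $j_n\in\{0,n\}$ if and only if $s\in\{\min\T,\max\T\}$. So the rule used at $t^n_{j_n}$ is $\vartheta_s$, and again $R^n_{j_n}\to\hat R_s$.

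In both cases $R^n_{j_n}-\hat R_{s^n_{j_n}}\to0$. Every sequence of indices has a subsequence of this kind, so the maximum over $j$ tends to $0$ a.s. It is bounded in $L^2$, so it also tends to $0$ in $L^1$.
\end{proof}

\paragraph{Existence for an arbitrary continuous reward.}
We can now pass to the limit in the equilibrium property.

\begin{theorem}[\textit{Existence on a refined time scale}]\label{T:clock}
Suppose that Assumptions \ref{A1} and \ref{A2} hold, and let $\vartheta,\vartheta'$ be any tie-breaking rules. There exist a clock $(\T,\gamma)$, a strategy $\hat L$ on it, $Z\in\mathbb H^2$, and continuous square-integrable $\mathbb G$-adapted processes $\hat Y$ and $\hat A$, with $\hat A$ non-decreasing and $\hat A_0=0$, such that
\[
\begin{cases}
\hat Y_s=\hat\xi_S+\int_{\gamma(s)}^Tf_t\,dt+\hat A_S-\hat A_s-\int_{\gamma(s)}^TZ_t\,dW_t,\qquad\hat Y_s\ge\hat\xi_s,\qquad 0\le s\le S,\\[2mm]
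\int_0^S(\hat Y_s-\hat\xi_s)\,d\hat A_s=0,\qquad\int_{0^-}^S(\hat Y_s-\hat\xi_s)\,d\hat L_s=0,\qquad\int_{0^-}^S\hat A_s\,d\hat L_s=0.
\end{cases}
\]
The obstacle $\hat\xi$ is continuous, and $\hat L$ is an optimal response to itself among all strategies on the clock. The clock has the properties in Lemma \ref{L:clock}(c). In particular, only the atoms of $\nu$ can carry more than one slot.
\end{theorem}
\begin{proof}
We use the objects constructed above. Let $V^n=\sum_j\E[R^n_jp^n_j]$ and $V=\E\int\hat R\,d\hat\lambda$. Lemma \ref{L:rew} and stable convergence give $V^n\to V$.

\textsc{Step 1.} We show that $\E\hat R_\rho\le V$ for every $\mathbb G$-stopping time $\rho$. Since $\hat R$ is continuous, we may assume that $\rho$ takes finitely many values. On the closure of a gap, $\hat R$ is affine and $\mathbb G$ is constant. So a value lying in a gap can be replaced by the better of the adjacent slots, without lowering the reward or losing the stopping time property. We may therefore assume that $\rho$ takes values $u_1<\dots<u_l$ in $\T$.

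Choose indices $j(n,i)$ with $s^n_{j(n,i)}\to u_i$. For large $n$ they are strictly increasing in $i$. The times $t^n_{j(n,i)}$ converge to $\gamma(u_i)$, possibly from below. The martingale $N^i_t=\mathbb P(\rho=u_i\,|\,\F_t)$ is continuous and equals $\one_{\rho=u_i}$ at time $\gamma(u_i)$. Let $I_n$ be the first $i<l$ such that $N^i$ exceeds $1/2$ at time $t^n_{j(n,i)}$, and let $I_n=l$ if there is none.

Then $t^n_{j(n,I_n)}$ is an $\mathbb F$-stopping time with values in the grid, and a.s.\ $u_{I_n}=\rho$ for all large $n$. Lemmas \ref{L:rew} and \ref{L:grid} give
\[
\E\hat R_\rho=\lim_n\E R^n_{j(n,I_n)}\le\lim_nV^n=V.
\]

\textsc{Step 2.} Let $\hat U_s=M_{\gamma(s)}-\hat A_s$ be the Snell envelope of $\hat R$, where $M=M_0+\int Z\,dW$. Put $\hat Y_s=\hat U_s-\int_0^{\gamma(s)}f_t\,dt$. Since $\hat R$ is continuous, $\hat A$ is continuous and the first Skorokhod condition holds. Step 1 gives $\E\hat U_0\le V$. By Lemma \ref{L:opt}, $\hat\lambda$ is optimal and the other two conditions hold.
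\end{proof}

\section{Existence in ordinary time}\label{S:main}

We now look for conditions under which the slots at each instant can be merged. Consider a solution given by Theorem \ref{T:clock}, and let $L\in\V$ be its image under $\gamma$. Let $\xi$ be the ordinary obstacle associated with $L$ and the rule $\vartheta$. Put
\[
\alpha_t=\min\T_t,\qquad\beta_t=\max\T_t,\qquad\xi^*_t=\max_{s\in\T_t}\hat\xi_s.
\]
Since $\hat\lambda$ is carried by $\T$, we have $\hat w_{\alpha_t^-}=w_{t^-}$ and $\hat w_{\beta_t}=w_t$.

\begin{lemma}[\textit{Merging the slots}]\label{L:merge}
\quad
\begin{enumerate}[\upshape(a)]
\item Almost surely, $\hat\xi_s=\xi^*_{\gamma(s)}$ for $\hat\lambda$-a.e.\ $s$.
\item If $t>0$, then $\hat\xi_{\alpha_t}=h(t,X_t,v_t,w_{t^-})$. If $t<T$, then $\hat\xi_{\beta_t}=h(t,X_t,v_t,w_t)$.
\item Suppose that for every atom $t$ of $\nu$ we have a.s.\ $\xi_t\le\xi^*_t$, with equality on $\{\lambda(\{t\})>0\}$. Then $L$ is an equilibrium.
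\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $\hat R_s\le\hat U_s\le M_{\gamma(s)}$ for all $s$. By the last two Skorokhod conditions, both inequalities are equalities $\hat\lambda$-a.e. Since $M_{\gamma(s)}$ and $\int_0^{\gamma(s)}f_t\,dt$ are constant on each $\T_t$, the claim follows.

(b) Let $t>0$. Slots belonging to times $t_i\uparrow t$ increase to $\alpha_t$. So $\alpha_t$ is not isolated in $\T$, and it is not an atom of $\hat\nu$. Thus $\hat w_{\alpha_t}=\hat w_{\alpha_t^-}=w_{t^-}$. The argument for $\beta_t$ is the same.

(c) If $t$ is not an atom of $\nu$, then $\T_t$ is a single slot of mass zero, and $\xi_t=\xi^*_t$. There are only countably many atoms. So the hypothesis and the proof of (a) show that a.s.\ $R_t\le M_t$ for all $t$, with equality $\lambda$-a.e. As in Lemma \ref{L:opt}, $\E\int M\,d\lambda'=\E M_0$ for every $L'\in\V$. Hence $J(L,L')\le\E M_0=J(L,L)$.
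\end{proof}

\begin{assumption}\label{A3}
One of the following conditions holds. In \textup{(C)} and \textup{(F)}, $\psi$ is a continuous real function.
\begin{itemize}
\item[\upshape(Q)] \emph{Strict quasi-convexity.} The rule $\vartheta$ is arbitrary, $\bar h\gg0$, and
\[
h(t,x,v,w)<\max\big(h(t,x,v,w'),\,h(t,x,v,w'')\big)\qquad\text{whenever }w'\ll w\ll w''.
\]
\item[\upshape(C)] \emph{Common ranking.} We have $\vartheta\in\{\delta_0,\delta_1\}$ and $h(t,x,v,w)=g(t,x,v,\psi(t,v,w))$, where $g$ is strictly increasing in its last argument.
\item[\upshape(F)] \emph{Common ranking under the fair lottery.} We have $\vartheta=\mathrm{Leb}$, $k=1$, $\bar h>0$, and $h(t,x,v,w)=h_0(t,x,v)+h_1(t,x,v)\psi(t,v,w)$ with $h_1>0$.
\item[\upshape(M)] \emph{Monotonicity with favourable ties.} We have $\bar h\ge0$. Either $h$ is non-decreasing in $w$ and $\vartheta=\delta_0$, or $h$ is non-increasing in $w$ and $\vartheta=\delta_1$.
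\end{itemize}
\end{assumption}

Condition (Q) covers strictly monotone rewards, and U-shaped rewards whose minimum depends on the state. Conditions (C) and (F) cover $h=h_0(t,x,v)+\psi(t,v,w)$ for any continuous $\psi$, including hump-shaped ones. Condition (M) covers rewards of the bank run type of \cite{CDL}, without common noise, when only strictly earlier withdrawals count.

\begin{theorem}[\textit{Existence of a solution of the MKV-RFBSDE system}]\label{T:main}
Suppose that Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold. Then the MKV-RFBSDE system has a solution $(X,Y,Z,A,L)$, and $L$ is an equilibrium. Under \textup{(Q)}, the solution can be chosen so that $\nu$ has no atom in $(0,T)$.
\end{theorem}
\begin{proof}
Apply Theorem \ref{T:clock}, with $\vartheta'=\mathrm{Leb}$ under (Q) and $\vartheta'=\vartheta$ otherwise. By Corollary \ref{C:equiv}, it suffices to verify the hypothesis of Lemma \ref{L:merge}(c). Fix an atom $t$ of $\nu$. For $s\in\T_t$, $\theta\in[0,1]$ and Borel sets $B\subset\T_t$, write
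\[
\mathsf h(w)=h(t,X_t,v_t,w),\qquad z(s,\theta)=(1-\theta)\hat w_{s^-}+\theta\hat w_s,\qquad\varrho(B)=\E[\bar h(t,X_t)\hat\lambda(B)].
\]
Then $\hat\xi_s=\int\mathsf h(z(s,\theta))\,\vartheta_s(d\theta)$ and $\hat w_s=w_t+\varrho(\T_t\cap(s,S])$. We will use the following consequence of Lemma \ref{L:merge}(a):
\begin{equation}\label{null}
\text{if $B\subset\T_t$ is deterministic and a.s.\ $\hat\xi_s<\xi^*_t$ for all $s\in B$, then $\hat\nu(B)=0$.}
\end{equation}

\textsc{Case} (Q). Here $\varrho(B)\gg0$ whenever $\hat\nu(B)>0$. Let $I$ be the intersection of $\T_t$ with an interval, and suppose that $\hat\nu(I)>0$. Let $w^\uparrow$ and $w^\downarrow=w^\uparrow-\varrho(I)$ be the values of $\hat w$ before and after $I$. For $\hat\nu$-a.e.\ $s\in I$, both $I\cap[0,s]$ and $I\cap[s,S]$ have positive $\hat\nu$-measure. Moreover
\[
w^\uparrow-z(s,\theta)=\varrho(I\cap[0,s))+\theta\varrho(\{s\}),\qquad
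z(s,\theta)-w^\downarrow=\varrho(I\cap(s,S])+(1-\theta)\varrho(\{s\}).
\]
It follows that
\begin{equation}\label{inside}
w^\downarrow\ll z(s,\theta)\ll w^\uparrow\qquad\text{for $\hat\nu$-a.e.\ $s\in I$ and all $\theta\in(0,1)$.}
\end{equation}

Suppose first that $0<t<T$, and take $I=\T_t$. Then $w^\uparrow=w_{t^-}$ and $w^\downarrow=w_t$. For $s,\theta$ as in \eqref{inside}, condition (Q) and Lemma \ref{L:merge}(b) give
\[
\mathsf h(z(s,\theta))<\max(\hat\xi_{\alpha_t},\hat\xi_{\beta_t})\le\xi^*_t.
\]
Since $\vartheta_s=\mathrm{Leb}$, we get $\hat\xi_s<\xi^*_t$. By \eqref{null}, $\nu(\{t\})=0$, which is a contradiction. So $\nu$ has no atom in $(0,T)$.

Next let $t=0$, take $I=\T_0\setminus\{\alpha_0\}$, and suppose that $\hat\nu(I)>0$. Now $w^\uparrow=\hat w_{\alpha_0}$ and $w^\downarrow=w_0$. For $s,\theta$ as in \eqref{inside} and every $\theta'\in[0,1]$, we have $w_0\ll z(s,\theta)\ll z(\alpha_0,\theta')$. By (Q), one of the following holds:
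\[
\mathsf h(z(s,\theta))<\mathsf h(w_0)=\hat\xi_{\beta_0},\qquad\text{or}\qquad\mathsf h(z(s,\theta))<\mathsf h(z(\alpha_0,\theta'))\ \text{ for all }\theta'.
\]
In the second case, integration against $\vartheta(d\theta')$ gives $\mathsf h(z(s,\theta))<\hat\xi_{\alpha_0}$. In both cases $\mathsf h(z(s,\theta))<\xi^*_0$. Again $\vartheta_s=\mathrm{Leb}$, so $\hat\xi_s<\xi^*_0$, contradicting \eqref{null}.

Thus the whole rush at time $0$ sits in the slot $\alpha_0=\min\T$, where the rule is $\vartheta$. Hence $\xi_0=\hat\xi_{\alpha_0}\le\xi^*_0$ and $\lambda(\{0\})=\hat\lambda(\{\alpha_0\})$ a.s. Lemma \ref{L:merge}(a) gives $\xi_0=\xi^*_0$ when this mass is positive. The case $t=T$ is symmetric. It uses $I=\T_T\setminus\{\beta_T\}$ and the inequalities $z(\beta_T,\theta')\ll z(s,\theta)\ll w_{T^-}$.

\textsc{Case} (C). Let $\vartheta=\delta_1$. The function $\Psi(s)=\psi(t,v_t,\hat w_s)$ is deterministic and continuous on $\T_t$. For every $\omega$ it has the same maximizers on $\T_t$ as $\hat\xi$. By \eqref{null} and continuity, every point of the support of $\hat\nu|_{\T_t}$ is a maximizer. Let $s^*$ be the largest point of this support. Then $\hat w_{s^*}=w_t$, so $\xi_t=\hat\xi_{s^*}=\xi^*_t$. For $\vartheta=\delta_0$, use $\hat w_{s^-}$ and the smallest point of the support.

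\textsc{Case} (F). Put $\Psi(s)=\int_0^1\psi(t,v_t,z(s,\theta))\,d\theta$, so that $\hat\xi_s=h_0+h_1\Psi(s)$ on $\T_t$. By \eqref{null}, $\Psi=\max_{\T_t}\Psi$ holds $\hat\nu$-a.e.\ on $\T_t$, and hence $\varrho$-a.e. By the randomized probability integral transform, the image of $\varrho\otimes\mathrm{Leb}$ under $z$ is Lebesgue measure on $[w_t,w_{t^-}]$. Therefore
\[
\int_{w_t}^{w_{t^-}}\psi(t,v_t,y)\,dy=\int_{\T_t}\Psi\,d\varrho=(w_{t^-}-w_t)\max_{\T_t}\Psi.
\]
Dividing by $w_{t^-}-w_t>0$ gives $\xi_t=\xi^*_t$.

\textsc{Case} (M). Let $h$ be non-decreasing and $\vartheta=\delta_0$. We have $\hat w_{s^-}\le w_{t^-}$ on $\T_t$, with equality at $\alpha_t$. So $\xi^*_t=\mathsf h(w_{t^-})=\xi_t$. In the other case use $\hat w_s\ge w_t$, with equality at $\beta_t$.
\end{proof}

\begin{remark}\label{R:local}
The proof uses the inequality in \textup{(Q)} only for $x=X_t(\omega)$, with $\omega$ outside a null set, and for arguments $w',w,w''$ between $0$ and $\E[\bar h(t,X_t)]$.
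\end{remark}

\begin{corollary}[\textit{Continuous solutions}]\label{C:cont}
Suppose that Assumptions \ref{A1} and \ref{A2} hold. In each of the following cases, system \eqref{sys} has, exactly as written, a solution in $\mathbb S^2\times\mathbb S^2\times\mathbb H^2\times\mathbb A^2\times\V$ with a continuous obstacle:
\begin{enumerate}[\upshape(a)]
\item $h$ does not depend on $w$;
\item $\bar h\gg0$, $h$ is strictly increasing in $w$ for the order $\ll$, and $\xi_t=h(t,X_t,v_t,w_t)$;
\item $\bar h\gg0$, $h$ is strictly decreasing in $w$ for the order $\ll$, and $\xi_t=h(t,X_t,v_t,w_{t^-})$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Corollary \ref{C:equiv}, it is enough to find a solution with $\xi$ continuous. In case (a), condition (C) holds with $\psi=0$ and $g(t,x,v,y)=h(t,x,v)+y$, and $\xi$ is always continuous. In cases (b) and (c), condition (Q) holds, so we may take $\nu$ with no atom in $(0,T)$.

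In case (b), $\xi$ is right-continuous at $0$. If $T$ were an atom, then $A_T\ge Y_{T^-}-Y_T\ge\xi_{T^-}-\xi_T>0$ a.s. This contradicts $\int A\,dL=0$.

In case (c), $\xi$ is left-continuous at $T$. If $0$ were an atom, then $Y_0\ge Y_{0^+}\ge\xi_{0^+}>\xi_0$ a.s. This contradicts $\int(Y-\xi)\,dL=0$.
\end{proof}

Case (a) is \cite[Theorem 2.14]{CDD} with no differentiability of $\phi,\bar b,\bar\sigma,\bar f$, and with no Lipschitz condition on $f$ or $h$. Cases (b) and (c) are the preemption game and the war of attrition.

\section{Sharpness of the assumptions}\label{S:sharp}

Unless stated otherwise, the counterexamples below have $b=\sigma=f=0$, and $X_t=X_0$ takes finitely many real values, called types. When $h$ is given only on the types, we extend it to all $x$ by piecewise affine interpolation, and by constants beyond the extreme types. A player of type $i$ faces a deterministic reward $\pi_i(t)$. Put $\nu_i=\E[\one_{X_0=i}\lambda]$. Then
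\begin{equation}\label{regret}
\sup_{L'}J(L,L')-J(L,L)=\sum_i\int\big(\sup\pi_i-\pi_i(t)\big)\,\nu_i(dt).
\end{equation}
So at an equilibrium each $\nu_i$ is carried by the maximizers of $\pi_i$. We write $F(t)=\nu([0,t])$. When $\bar h=1$ we have $w_t=1-F(t)$, and we call $y=1-w$ the rank.

\subsection{Games without equilibria in ordinary time}

\begin{theorem}[\textit{The refinement of time cannot be avoided}]\label{T:noeps}
Let $k=1$ and $\bar h=1$.
\begin{enumerate}[\upshape(i)]
\item For $\vartheta=\mathrm{Leb}$, there is a game with $h$ concave in $w$ such that
\[
\sup_{L'}J(L,L')-J(L,L)\ge\tfrac1{200}\qquad\text{for every }L\in\V.
\]
With $\frac1{400}$ in place of $\frac1{200}$, one may take $h$ smooth and $X=X_0+\sigma W$ with a constant $\sigma>0$.
\item There is a game, in which the reward of each type is weakly monotone in $w$, that has no equilibrium under any tie-breaking rule.
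\end{enumerate}
\end{theorem}
\begin{proof}
(i) Take types $\pm1$ of mass $\frac12$ each, and
\[
h(t,x,v,w)=-c\big(x(\tfrac12-w)\big),\qquad c(z)=\max(-z,7z).
\]
As functions of the rank $y$, the rewards $u_\pm(y)=-c(\pm(y-\frac12))$ have slope at least $1$ on $[0,\frac12]$ and at most $-1$ on $[\frac12,1]$. Suppose that \eqref{regret} is less than $\frac1{200}$. Choose $t^*$ with $y_-:=F(t^{*-})\le\frac12\le y_+:=F(t^*)$.

If $y_->0$, then $t^*>0$ and $\sup\pi_\pm\ge\pi_\pm(t^{*-})=u_\pm(y_-)$. The ranks of the players who stop before $t^*$ are distributed as Lebesgue measure on $[0,y_-]$. So these players contribute at least $\int_0^{y_-}(y_--y)\,dy=y_-^2/2$ to \eqref{regret}. Hence $y_-<\frac1{10}$, and in the same way $y_+>\frac9{10}$.

Each type therefore has mass more than $\frac3{10}$ at $t^*$. Its reward there is the mean of $u_\pm$ over $[y_-,y_+]$, which is at most $-\frac12(1+7)(0.4)^2=-0.64$. If $t^*>0$, then $\sup\pi_+\ge u_+(y_-)\ge-\frac12$. If $t^*=0$, then $\sup\pi_-\ge\pi_-(0^+)=u_-(y_+)\ge-\frac12$. In both cases \eqref{regret} is at least $0.3\times0.14>\frac1{200}$, a contradiction.

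Now mollify $c$ and replace $X$ by $X_0+\sigma W$, with $W$ one-dimensional. This does not change $w_t=\E L_t$. Since $c$ is Lipschitz, small enough perturbations change $J$ by at most $\frac1{800}$, uniformly in both arguments. The second claim follows.

(ii) Take three types of mass $\frac13$ and let $t_0=T/2$. In terms of the rank $y$, the rewards of types $0$, $1$ and $2$ are
\[
-(t-t_0)^2,\qquad-(t-t_0)^2-(y-\tfrac13)^+,\qquad-(t-t_0)^2-(\tfrac23-y)^+.
\]
At an equilibrium, type $0$ stops at $t_0$. Type $2$ does not stop before $t_0$, because $\pi_2(t)<\pi_2(t_0^-)$ for $t<t_0$. Likewise type $1$ does not stop after $t_0$. So $F(t_0^-)\le\frac13$ and $F(t_0)\ge\frac23$, which gives $\pi_1(t_0^-)=\pi_2(t_0^+)=0$.

Types $1$ and $2$ must therefore obtain the reward $0$, and this is possible only at $t_0$. Thus $\nu=\delta_{t_0}$, and the rank at $t_0$ has law $\vartheta$. Then $\vartheta$ is carried both by $[0,\frac13]$ and by $[\frac23,1]$, which is impossible.
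\end{proof}

\subsection{Necessity of strict quasi-convexity}

Here $k=1$, $\bar h=1$, and the obstacle is \eqref{obst}. Let $\mathcal H\subset\mathcal C([0,1])$. We call $\mathcal H$ \emph{rescaling-invariant} if $u\in\mathcal H$ and $0\le w_1<w_2\le1$ imply that $w\mapsto u(w_1+(w_2-w_1)w)$ belongs to $\mathcal H$. An \emph{$\mathcal H$-game} is a game satisfying Assumptions \ref{A1} and \ref{A2} in which, for every $L$, a.s.\ and for all $t$ and $v$, the restriction of $h(t,X_t,v,\cdot)$ to $[0,1]$ belongs to $\mathcal H$ up to an additive constant.

\begin{theorem}[\textit{The largest admissible class of preferences}]\label{T:class}
Let $\mathcal H$ be rescaling-invariant and contain $w\mapsto w$ and $w\mapsto-w$. Then every $\mathcal H$-game has an equilibrium if and only if every $u\in\mathcal H$ is strictly quasi-convex, that is, $u(w)<\max(u(w'),u(w''))$ whenever $w'<w<w''$.
\end{theorem}
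\begin{proof}
Sufficiency follows from Theorem \ref{T:main} and Remark \ref{R:local}. Suppose that some $u\in\mathcal H$ is not strictly quasi-convex. Then $u$ has a local maximum, not necessarily strict, at some $w^*\in(0,1)$. By a change of time scale we may take $T=1$.

\textsc{Case 1:} $u$ is not constant on any non-degenerate interval. There is $w_1<w^*$ with $u(w_1)<u(w^*)$. There is then $w_2>w^*$ with $u(w_1)<u\le u(w^*)$ on $[w^*,w_2]$. Rescaling $[w_1,w_2]$ to $[0,1]$ gives $\tilde u\in\mathcal H$ and $p\in(0,1)$ such that
\[
\tilde u(0)<\tilde u(w)\le\tilde u(p)\qquad\text{for }w\in[p,1].
\]
Let type $0$ have mass $p$ and reward $\pi_0(t)=t-w_t$. Let type $1$ have mass $1-p$ and reward $\pi_1(t)=t+\tilde u(w_t)$.

Since $\pi_0$ is strictly increasing, at an equilibrium type $0$ stops at time $1$. So $w_t\ge p$ for $t<1$, and $\pi_1(1)=1+\tilde u(0)<\pi_1(1^-)$. Hence type $1$ does not stop at time $1$, and $w_{1^-}=p$. But then $\pi_1(t)<1+\tilde u(p)=\pi_1(1^-)$ for every $t$. So $\pi_1$ has no maximizer, a contradiction.

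\textsc{Case 2:} $u$ is constant on a non-degenerate interval, so that $\mathcal H$ contains a constant. Take $\phi(t)=t$. Then $t-v_t$ equals the mean stopping time $\bar\tau=\int s\,\nu(ds)$. Take two types of mass $\frac12$, with
\[
h(t,0,v,w)=\tfrac34t+w-1,\qquad h(t,1,v,w)=-\big(t-B(t-v)\big)^2,\qquad B(y)=\min\big((y-\tfrac14)^+,\tfrac13\big).
\]
At an equilibrium, type $1$ stops at $t_1=B(\bar\tau)$. With $F_0(t)=\nu_0([0,t])$, we then have
\[
\pi_0(t)=\tfrac34t-\tfrac12\one_{t\ge t_1}-F_0(t).
\]

Suppose that $t_1=0$. For $\nu_0$-a.e.\ $t$ we have $\pi_0(t)\ge\pi_0(1)=-\frac14$, that is, $t\ge\frac43F_0(t)+\frac13$. Since $\int F_0\,d\nu_0\ge\frac18$, this gives $\bar\tau\ge\frac13$. So $t_1>0$, a contradiction.

Suppose that $t_1>0$. As $t_1\le\frac13$, we have $\pi_0(t)\le\frac14-F_0(t)$ for all $t$. The $\nu_0$-essential supremum of $F_0$ is $\frac12$, so $\max\pi_0\le-\frac14$. In particular $F_0(0)=-\pi_0(0)\ge\frac14$. Therefore
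\[
\bar\tau=\int_0^1(1-F(t))\,dt\le\tfrac34t_1+\tfrac14(1-t_1),
\]
and $t_1\le\bar\tau-\frac14\le\frac12t_1$. This is again a contradiction.
\end{proof}

\subsection{The range of admissible kernels}

We return to the obstacle of \cite{CDD},
\[
\xi_t=h(t,X_t,y_t),\qquad y_t=\int\phi(t-s)\,\nu(ds),
\]
but now $\phi$ is any bounded Borel function on $[-T,T]$. The other data satisfy Assumptions \ref{A1} and \ref{A2}, with $h$ independent of $w$. We call this a \emph{game with kernel $\phi$}. Corollary \ref{C:equiv} applies to it without change.

\begin{theorem}[\textit{Necessary and sufficient conditions on the kernel}]\label{T:kernel}
\quad
\begin{enumerate}[\upshape(i)]
\item Every game with kernel $\phi$ has an equilibrium if and only if $\phi$ is continuous.
\item Suppose that $\phi$ has exactly one discontinuity $\kappa\in(-T,T)$, and that it has one-sided limits there. Every game with kernel $\phi$ in which $h$ is strictly monotone in its last argument has an equilibrium if and only if $\kappa=0$ and $\phi(0)$ lies in the closed interval between $\phi(0^-)$ and $\phi(0^+)$.
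\end{enumerate}
\end{theorem}
\begin{proof}
Both statements are unchanged when $\phi$ is replaced by $-\phi$.

(i) Sufficiency is Corollary \ref{C:cont}(a). Let $\phi$ be discontinuous at $\kappa\in[-T,T]$. Up to a change of sign, there are $c>0$ and $\kappa_j\to\kappa$ with $\phi(\kappa_j)\ge\phi(\kappa)+3c$. Choose $t_0,t_1\in[0,T]$ with $t_1-t_0=\kappa$, and choose them in $(0,T)$ if $|\kappa|<T$. Then $t_0+\kappa_j\in[0,T]$ for large $j$. Give type $1$ a mass $\varepsilon\in(0,1)$ with $2\varepsilon\|\phi\|_\infty\le c$, give type $0$ the remaining mass, and put
\[
h(t,0,y)=-(t-t_0)^2,\qquad h(t,1,y)=-(t-t_1)^2-\big(\phi(\kappa)+2c-y\big)^+.
\]
At an equilibrium, type $0$ stops at $t_0$, so $|y_t-\phi(t-t_0)|\le c$ for all $t$. Then $\pi_1(t_0+\kappa_j)\to0$, while $\pi_1(t_1)\le-c$ and $\pi_1<0$ elsewhere. So $\pi_1$ has no maximizer.

(ii) \textsc{Sufficiency.} We can write $\phi=\phi_c+\Delta(\one_{(0,\infty)}+\theta\one_{\{0\}})$, with $\phi_c$ continuous, $\Delta\ne0$ and $\theta\in[0,1]$. Let $v$ be defined by $\phi_c$, and let $\bar h=1$. Then
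\[
y_t=v_t+\Delta\big(1-(1-\theta)w_{t^-}-\theta w_t\big).
\]
The function $h(t,x,v+\Delta(1-w))$ is strictly monotone in $w$. So Theorem \ref{T:main} applies under (Q), with $\vartheta=\delta_\theta$.

\textsc{Necessity of $\kappa=0$.} Let $\kappa\ne0$. Up to a change of sign, $\phi(\kappa)<\max(\phi(\kappa^-),\phi(\kappa^+))$. Let $\mu$ be a continuous modulus of continuity for $\phi$ on each side of $\kappa$, and let $\eta=|\kappa|/4$. Choose a continuous function $\chi$ with $\chi(0)=0$, $\chi>\mu$ on $(0,\infty)$, and $\chi>2\|\phi\|_\infty$ on $[\eta,\infty)$. Take $t_0,t_1\in(0,T)$ with $t_1-t_0=\kappa$, two types of mass $\frac12$, and
\[
h(t,i,y)=y-\chi(|t-t_i|).
\]
Every maximizer of $\pi_i$ lies within $\eta$ of $t_i$. Let $\nu$ be the law at an equilibrium. If $|t-t_0|\le\eta$ and $s$ is in the support of $\nu$, then $t-s$ lies within $2\eta$ of $0$ or of $-\kappa$. Neither of these intervals contains $\kappa$. Hence $|y_t-y_{t_0}|\le\mu(|t-t_0|)$, and type $0$ stops at $t_0$.

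Thus $y_t=\frac12\phi(t-t_0)+\int\phi(t-s)\,\nu_1(ds)$. On $|t-t_1|\le\eta$, the last term has modulus of continuity $\mu/2$. It follows that $\pi_1(t)<\pi_1(t_1^\pm)$ for $0<\pm(t-t_1)\le\eta$, and that $\pi_1(t_1)<\max(\pi_1(t_1^-),\pi_1(t_1^+))$. So $\pi_1$ has no maximizer.

\textsc{Necessity of the condition on $\phi(0)$.} Let $\kappa=0$, with $\phi(0)$ outside the interval. We use a single type. Such games are deterministic, so we may also reverse time, replacing $t$ by $T-t$ and $\phi$ by $\phi(-\cdot)$. After a change of sign and a reversal if needed, $\phi(0)<\phi(0^+)\le\phi(0^-)$. Then
\[
\phi=\phi_c-\Delta\one_{[0,\infty)}-e\one_{\{0\}},
\]
with $\phi_c$ continuous, $\Delta\ge0$ and $e>0$. Take $h(t,y)=y-\chi(t)$, where $\chi$ is continuous, vanishes at $0$, and exceeds the modulus of continuity of $\phi_c$ on $(0,T]$. The reward is
\[
\pi(t)=\int\phi_c(t-s)\,\nu(ds)-\Delta F(t)-e\,\nu(\{t\})-\chi(t).
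\]
It satisfies $\pi(t)<\pi(0^+)$ for all $t>0$. An equilibrium must therefore have $\nu=\delta_0$. But then $\pi(0)=\pi(0^+)-e$, so time $0$ is not optimal either.
\end{proof}

In these counterexamples $h$ is Lipschitz in $y$, so all the hypotheses of \cite[Theorem 2.14]{CDD} hold except the one on $\phi$. With $\phi=\one_{[0,\infty)}$, the example in (i) also shows that the function $g$ in condition (C) cannot be taken merely non-decreasing.

\small
\begin{thebibliography}{99}
\bibitem{AB} C.~D. Aliprantis and K.~C. Border. \emph{Infinite Dimensional Analysis}. Springer, third edition, 2006.
\bibitem{ASP} A.~Anderson, L.~Smith and A.~Park. Rushes in large timing games. \emph{Econometrica}, 85:871--913, 2017.
\bibitem{BC} J.~R. Baxter and R.~V. Chacon. Compactness of stopping times. \emph{Z. Wahrsch. Verw. Gebiete}, 40:169--181, 1977.
\bibitem{Ber} C.~Bertucci. Optimal stopping in mean field games, an obstacle problem approach. \emph{J. Math. Pures Appl.}, 120:165--194, 2018.
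\bibitem{BDT} G.~Bouveret, R.~Dumitrescu and P.~Tankov. Mean-field games of optimal stopping: a relaxed solution approach. \emph{SIAM J. Control Optim.}, 58:1795--1821, 2020.
\bibitem{CDL} R.~Carmona, F.~Delarue and D.~Lacker. Mean field games of timing and models for bank runs. \emph{Appl. Math. Optim.}, 76:217--260, 2017.
\bibitem{CDD} A.~Cosso, L.~D'Andolfi and R.~Dumitrescu. A new probabilistic approach for mean field games of optimal stopping. arXiv:2607.21062, 2026.
\bibitem{DM} C.~Dellacherie and P.-A. Meyer. \emph{Probabilities and Potential B}. North-Holland, 1982.
\bibitem{DH} R.~Denkert and U.~Horst. Extended mean-field games with multi-dimensional singular controls and non-linear jump impact. arXiv:2402.09317, 2024.
\bibitem{DDFX} J.~Dianetti, R.~Dumitrescu, G.~Ferrari and R.~Xu. Entropy regularization in mean-field games of optimal stopping. arXiv:2509.18821, 2025.
\bibitem{DDFX2} J.~Dianetti, R.~Dumitrescu, G.~Ferrari and R.~Xu. Learning mean-field games of optimal stopping via entropy regularization. arXiv:2612.32501, 2026.
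\bibitem{DLT} R.~Dumitrescu, M.~Leutscher and P.~Tankov. Control and optimal stopping mean field games: a linear programming approach. \emph{Electron. J. Probab.}, 26, 2021.
\bibitem{EK} N.~El Karoui. Les aspects probabilistes du contr\^ole stochastique. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour IX}, Lecture Notes in Math. 876, pages 73--238. Springer, 1981.
\bibitem{FP} G.~Ferrari and A.~Pajola. Existence of strong randomized equilibria in mean-field games of optimal stopping with common noise. arXiv:2507.19123, 2025.
\bibitem{FT} D.~Fudenberg and J.~Tirole. Preemption and rent equalization in the adoption of new technology. \emph{Rev. Econom. Stud.}, 52:383--401, 1985.
\bibitem{GIOQ} M.~Grigorova, P.~Imkeller, Y.~Ouknine and M.-C. Quenez. Optimal stopping with $f$-expectations: the irregular case. \emph{Stochastic Process. Appl.}, 130:1258--1288, 2020.
\bibitem{Kurtz} T.~G. Kurtz. Random time changes and convergence in distribution under the Meyer--Zheng conditions. \emph{Ann. Probab.}, 19:1010--1034, 1991.
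\bibitem{Nutz} M.~Nutz. A mean field game of optimal stopping. \emph{SIAM J. Control Optim.}, 56:1206--1221, 2018.
\bibitem{NZ} M.~Nutz and Y.~Zhang. Mean field contest with singularity. arXiv:2103.04219, 2021.
\bibitem{PS} A.~Park and L.~Smith. Caller Number Five and related timing games. \emph{Theoretical Economics}, 3:231--256, 2008.
\bibitem{PT} D.~Possama\"i and M.~Talbi. Mean-field games of optimal stopping: master equation and weak equilibria. arXiv:2307.09278, 2023.
\bibitem{SZ} L.~K. Simon and W.~R. Zame. Discontinuous games and endogenous sharing rules. \emph{Econometrica}, 58:861--872, 1990.
\end{thebibliography}

\end{document}
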